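# Modified wave operators for long-range Hartree equations without loss, down to the scaling-critical weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Hartree equation with potential $\kappa|x|^{-\gamma}$ in dimension $n\ge2$. For every $0<\gamma\le1$ and every $\rho\ge1-\gamma/2$ we construct modified wave operators on the whole space $\langle x\rangle^{-\rho}L^2$, with image and convergence in the same space. They are homeomorphisms onto open sets. The scaling-critical weight $\rho=1-\gamma/2$ is included, and for attractive potentials the statement fails below it.

## 1. Introduction

Following Ginibre and Velo [GV1], we study
$$i\partial_\tau u+\tfrac12\Delta u=\kappa\,\tau^{\mu-\gamma}\,(|x|^{-\mu}*|u|^2)\,u,\qquad x\in\mathbb R^n,\quad \kappa\in\mathbb R,\quad 0<\gamma\le1. \tag{1.1}$$
The Hartree equation is the case $\mu=\gamma$. Put $U(\tau)=e^{i\tau\Delta/2}$ and $\Sigma^\rho=\langle x\rangle^{-\rho}L^2$. We call $u$ a solution in $\Sigma^\rho$ if $U(-\tau)u(\tau)$ is continuous with values in $\Sigma^\rho$.

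### Previous results

Ginibre and Velo [GV1, Proposition 7.5] constructed modified wave operators for $n\ge3$, $0<\mu\le n-2$ and $0<\gamma\le1$. Their asymptotic state lies in $\Sigma^{k+\max(p+1,2)}$, where $k>1+\mu/2$ is a suitable integer and $(p+2)\gamma>1$. Their solution is obtained only in $\Sigma^k$, so the loss grows like $1/\gamma$. Low dimensions were treated in Gevrey classes in [GV2].

For $\mu=\gamma$, the best later results known to me are the following.

| Reference | Exponent | Data | Result |
|---|---|---|---|
| Nakanishi [N]; see also [GV3] | $\frac12<\gamma\le1$ | $\Sigma^\rho$, $\rho>1-\frac\gamma2$ | No loss; homeomorphism onto an open set |
| Ginibre–Velo [GV4] | $\frac13<\gamma<\frac12$ | $\Sigma^\rho$, $2-\frac{5\gamma}2<\rho<\frac n2$ | Existence and uniqueness without loss |
| Huang–Xie [HX] | $0<\gamma\le\frac12$, $n=3$ | Small in $H^1\cap\Sigma^N$, $N\ge\lfloor1/\gamma\rfloor+2$ | Modified scattering, with profile in $H^1\cap L^\infty$ |
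| Pausader–Xie [PX] | $\gamma=1$, $n=3$ | Small in $\Sigma^\rho$, $\rho>\frac12$ | Modified scattering in $L^2$ |

Ginibre and Velo expected their iteration to extend to smaller $\gamma$, but noted that it does not seem to reach the whole subcritical range once $\gamma\le1/2$ [GV3, §1].

### Main result

**Theorem A.** *Let $n\ge2$, $0<\gamma=\mu\le1$, $\kappa\in\mathbb R$ and $\rho\ge1-\gamma/2$. With each $u_+\in\Sigma^\rho$ associate the real phase $\phi$ of Proposition 8 below. It solves a classical Hamilton–Jacobi system and depends only on $|\hat u_+|$.*

1. *There is exactly one global solution $u$ of (1.1) in $\Sigma^\rho$ such that*
$$U(-\tau)\big[e^{i\phi(1/\tau,\,x/\tau)}u(\tau)\big]\to u_+\quad\text{in }\Sigma^\rho\quad(\tau\to\infty). \tag{1.2}$$
2. *The map $\Omega_+:u_+\mapsto u(0)$ is a homeomorphism of $\Sigma^\rho$ onto an open subset of $\Sigma^\rho$ containing $0$. If $\rho<n/2$, its range contains every $u_0\in\Sigma^\rho$ for which $\||x|^{1-\gamma/2}u_0\|_2$ is small.*
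3. *If $\kappa<0$, the threshold is sharp. For $0\le\rho<1-\gamma/2$ there are arbitrarily small data in $\Sigma^\rho$ for which (1.2) fails for every real phase and every $u_+$.*

By time reversal, the scattering operator $\Omega_+^{-1}\Omega_-$ is a homeomorphism between open neighbourhoods of $0$ in $\Sigma^\rho$.

Compared with the results above, the following are new:

- the absence of loss for $\gamma\le1/3$;
- the full subcritical range, the homeomorphism property and the scattering operator for $\gamma\le1/2$;
- the critical weight for every $\gamma$, including $\Sigma^{1/2}$ for the Coulomb potential.

Theorem B below treats (1.1) for all $0<\mu<n-2+2\gamma$. Proposition C shows that it recovers the solutions of [GV1], with their explicit phase. We make no claim about $n=1$ or about completeness for large data. We also give no rate in (1.2), since without loss there is none even for $\kappa=0$.

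### Sources of the method

The use of the local conservation law is due to Nakanishi [N]. The frequency cutoff comes from [GV3]. A coupled Hamilton–Jacobi and transport system is written down in [GV4] and solved there approximately; a related system appears in [HX]. We solve it exactly, in the spirit of Hörmander's linear theory [H], and split potentials as in [DG]. We also use Littlewood–Paley transport estimates [BCD] and the interaction Morawetz identity [CKSTT, CGT, PV].

The key point is that the linear and bilinear estimates depend on the phase only through $\int\|\nabla^2\phi\|\,dt$. The size of $\nabla\phi$, which is the obstacle when $\gamma\le 1/2$, does not enter them.

## 2. The general theorem

Assume from now on that
$$n\ge2,\qquad 0<\gamma\le1,\qquad 0<\mu<n-2+2\gamma,\qquad \rho\ge s:=1-\gamma+\mu/2 .$$
Then $\mu/2\le s<n/2$. Put $d=2s-n/2$.

The substitution $u(\tau,x)=(i\tau)^{-n/2}e^{i|x|^2/2\tau}\,\overline{v(t,x/\tau)}$, with $t=1/\tau$, turns (1.1) into
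$$i\partial_tv+\tfrac12\Delta v=Wv,\qquad W=t^{\gamma-2}K|v|^2,\qquad Kg=\kappa|x|^{-\mu}*g. \tag{2.1}$$
The scale-invariant space for (2.1) is $\dot H^s$. The complex conjugate of the Fourier transform of $U(-\tau)u(\tau)$ is $U(-t)v(t)$. Hence, with $v_0=\overline{\hat u_+}$, condition (1.2) is equivalent to
$$e^{-i\phi(t)}v(t)\to v_0\quad\text{in }H^\rho\quad(t\to0). \tag{2.2}$$

### Spaces

Fix $\sigma\ge0$ with $s\le\rho-\sigma<n/2$. In Theorem A we take $\sigma=0$ when $\rho<n/2$. Let $P_k$, $k\in\mathbb Z$, be smooth homogeneous Littlewood–Paley projections, and put
$$w_k=\max(1,2^{k\sigma}),\qquad \|g\|_{B^r_q}=\big\|\big(w_k2^{kr}\|P_kg\|_2\big)_k\big\|_{\ell^q},\qquad M=B_1^{n/2}.$$
We use $r<n/2$ with $q\in\{1,2\}$, and $(r,q)=(n/2,1)$. These are Banach spaces of distributions with locally integrable Fourier transform. We have $M\subset L^\infty$ and $H^\rho=B^0_2\cap B_2^{\rho-\sigma}$. Call $(r,q)$ *regular* if $|r|<n/2$ or $(r,q)=(n/2,1)$.

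Bernstein's inequality gives
$$\|P_k(P_ig\,P_jh)\|_2\lesssim2^{\frac n2\min(i,j,k)}\|P_ig\|_2\|P_jh\|_2. \tag{2.3}$$
The left side vanishes unless the two largest indices differ by $O(1)$. We call such triples *interacting*; they satisfy $w_k\lesssim w_iw_j$. Summing (2.3) therefore gives the usual product laws [BCD, Ch. 2] for every $\sigma\geq 0$:
$$\|gh\|_{B_1^{r_1+r_2-n/2}}\lesssim\|g\|_{B_2^{r_1}}\|h\|_{B_2^{r_2}}\qquad(r_1,r_2<n/2,\ r_1+r_2>0), \tag{2.4}$$
$$\|gh\|_{B^r_q}\lesssim\|g\|_M\|h\|_{B^r_q}\qquad((r,q)\text{ regular}). \tag{2.5}$$
In particular $e^{i\phi}$ is a bounded operator on $H^\rho$ that depends continuously on $\phi\in M$.

The operator $K=c|\nabla|^{\mu-n}$ maps $B_1^{\mu-n/2}$ to $M$, so
$$\|K(a\bar b)\|_M\lesssim\|a\|_{H^\rho}\|b\|_{H^\rho}. \tag{2.6}$$
Hence (2.1) is locally well posed in $H^\rho$ at positive times. It conserves the $L^2$ norm.

### Phases

Put $K_t=e^{t\Delta}K$ and $\mathcal H\phi=\partial_t\phi+\frac12|\nabla\phi|^2$. A *phase* on $(0,T]$, $T\le1$, is a real function $\phi$ with
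$$\phi,\nabla\phi\in C((0,T];M),\qquad \partial_t\phi\in L^1_{\rm loc}((0,T];M),\qquad \nabla\phi,\nabla^2\phi\in L^1(0,T;M).$$
Given $v_0\in H^\rho$, let $m$ be the solution (see Lemma 1) of
$$\partial_tm+\nabla\cdot(m\nabla\phi)=0,\qquad m(0)=m_0:=|v_0|^2 .$$
We call $\phi$ *admissible* for $v_0$ if
$$e:=\mathcal H\phi+t^{\gamma-2}K_tm\in L^1(0,T;M). \tag{2.7}$$
This condition depends only on $|v_0|$ and on $\phi$ near $t=0$.

For a solution $v$ of (2.1) put
$$W_{\rm lo}=e^{t\Delta}W,\qquad W_{\rm hi}=W-W_{\rm lo},\qquad \mathcal N(v;I)=\int_I\|W_{\rm hi}\|_M\,dt .$$

**Theorem B.**

(a) *Every $v_0\in H^\rho$ has a canonical admissible phase $\phi[v_0]$, which depends only on $|v_0|$. The difference of any two admissible phases for $v_0$ converges in $M$ as $t\to0$.*

(b) *For every $v_0\in H^\rho$ and every admissible phase there are $T>0$ and a solution $v\in C((0,T];H^\rho)$ of (2.1) satisfying (2.2). Any two such solutions agree where both are defined.*

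(c) *A solution $v\in C((0,T];H^\rho)$ satisfies (2.2) for some $v_0$, with $\phi=\phi[v_0]$, if and only if $\mathcal N(v;(0,T))<\infty$. This $v_0$ is unique.*

(d) *Fix $t_1>0$. The set of $v_0$ whose solution with the canonical phase extends to $(0,t_1]$ is open. The map $v_0\mapsto v(t_1)$ is a homeomorphism of this set onto an open subset of $H^\rho$.*

**Proposition C (explicit phases).**

(i) *If $\gamma>1/2$, then $\phi(t)=\int_t^1y^{\gamma-2}K_ym_0\,dy$ is admissible for every $v_0\in H^\rho$.*

(ii) *Let $\mu\le n-1$, let $p\geq 0$ be an integer with $(p+2)\gamma>1$, and assume $\langle\nabla\rangle^{p+2}m_0\in B_1^{\mu-n/2}$. Define*
$$\partial_tm_{l+1}=-\sum_{i+j=l}\nabla\cdot(m_i\nabla\varphi_j),\qquad \partial_t\varphi_l=-\tfrac12\sum_{i+j=l-1}\nabla\varphi_i\cdot\nabla\varphi_j-t^{\gamma-2}Km_l ,$$
*with $m_{l+1}(0)=0$ and $\varphi_l(1)=0$. Then $\varphi_0+\dots+\varphi_p$, which is the phase of [GV1], is admissible. The assumptions of [GV1, Proposition 7.5] imply these hypotheses, with $\rho=k$ and a suitable $\sigma$.*

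Constants below never depend on $T$. The $\eta_j$ are small positive constants depending only on the parameters.

## 3. Linear estimates

Let $\mathcal Z(I)$ be the set of real vector fields $A\in L^1(I;M)$ with $\|\nabla A\|_{L^1M}\le1$. By Fatou's lemma it is complete for the $L^1M$ distance. Put $A_{<k}=\sum_{i<k-10}P_iA$.

Let $\nu\in\{0,\frac12\}$, and let $g$ be scalar or matrix valued with $\|g\|_{L^1M}\lesssim1$. Consider
$$\partial_tz+A\cdot\nabla z+gz=i\nu\Delta z+h \tag{3.1}$$
and its special case
$$\partial_tz+\nabla\cdot(Az)=h. \tag{3.2}$$

**Lemma 1.** *Let $I$ be compact, $t_0\in I$, $A\in\mathcal Z(I)$, and $(r,q)$ regular. For $z(t_0)\in B^r_q$ and $h\in L^1B^r_q$, equation (3.1) has a unique solution in $C(I;B^r_q)$. Define $R_k$ by*
$$(\partial_t+A_{<k}\cdot\nabla-i\nu\Delta)P_kz=P_kh+R_k .$$
*Then*
$$\big\|w_k2^{kr}\big(\|P_kz\|_{L^\infty L^2}+\|R_k\|_{L^1L^2}\big)\big\|_{\ell^q}\lesssim\|z(t_0)\|_{B^r_q}+\|h\|_{L^1B^r_q}. \tag{3.3}$$
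*A solution that is continuous in one regular space satisfies (3.3) for every regular $(r,q)$ for which the right side is finite. For (3.2) this extends to $-n/2-1<r\le-n/2$.*

*Proof.* We have
$$-R_k=[P_k,A_{<k}]\cdot\nabla z+P_k\big((A-A_{<k})\cdot\nabla z+gz\big).$$
Put $x_j=\|P_jz\|_2$. An interacting triple with $i\ge k-10$ has $j\le i+O(1)$. The standard commutator bound and (2.3) therefore give
$$\|R_k\|_2\le(\Gamma x)_k:=C\|\nabla A\|_M\sum_{|j-k|\le3}x_j+C\sum_{i,j}2^{\frac n2\min(i,j,k)}\big(\|\nabla P_iA\|_2+\|P_ig\|_2\big)x_j ,$$
where the last sum runs over interacting triples.

Let $\beta_k=\sum_{|i-k|\le C}w_i2^{in/2}(\|\nabla P_iA\|_2+\|P_ig\|_2)$. After conjugation by the weights $w_k2^{kr}$, the entries of the nonnegative matrix $\Gamma(t)$ are bounded by constants times
$$\sum_i\beta_i\quad(|j-k|\le C),\qquad \beta_k2^{(k-j)(r-n/2)}\quad(j<k-C),\qquad \beta_j2^{(k-j)(r+n/2)}\quad(j>k+C).$$
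So $\Gamma(t)$ has norm $\lesssim\|\nabla A\|_M+\|g\|_M$ on the sequence space of each regular pair.

For (3.2), write instead
$$-R_k=[P_k,A_{<k}]\cdot\nabla z+P_k(z\,\nabla\cdot A_{<k})+P_k\nabla\cdot((A-A_{<k})z).$$
The entries with $j>k+C$ then gain a factor $2^{k-j}$, which allows $r>-n/2-1$.

The $L^2$ energy estimate gives
$$x(t)\le y+\Big|\int_{t_0}^t\Gamma x\,dt'\Big|,\qquad y_k=x_k(t_0)+\|P_kh\|_{L^1L^2}.$$
Iterate this componentwise inequality. The $N$th remainder is $O(C^N/N!)$ in the space in which $z$ is known to be continuous. So $x(t)$ is dominated by the time-ordered exponential of $\Gamma$ applied to $y$. This majorant increases as $t$ moves away from $t_0$, and it can be estimated in any of the stated norms. This proves (3.3) and uniqueness.

For existence, smooth the coefficients, data and source, solve in $H^\infty$, and take a weak limit. Each $P_kz$ is continuous in time, so (3.3) gives $z\in C(I;B^r_q)$. ∎

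Suppose $\partial_tz+A\cdot\nabla z=h$ on $(0,T]$. Then $\nabla z$ solves (3.1) with $g=(\nabla A)^{\mathsf T}$. Hence, for $j=0,1$,
$$\|\nabla^jz(t)\|_M\lesssim\|\nabla^jz(T)\|_M+\int_t^T\|\nabla^jh\|_M\,dt', \tag{3.4}$$
$$\|\nabla^jz\|_{L^1M}+\sup_tt\|\nabla^jz(t)\|_M\lesssim T\|\nabla^jz(T)\|_M+\int_0^Tt\|\nabla^jh\|_M\,dt. \tag{3.5}$$

Let $\mathcal R_A(t,t')$ be the propagator of $\partial_t+A\cdot\nabla$, and $\mathcal T_A(t,t')$ that of (3.2). For real $f$ with $\|f\|_{L^1M}\le1$, let $S_{A,f}(t,t')$ be the propagator of
$$\partial_ta+A\cdot\nabla a+\tfrac12(\nabla\cdot A)a=\tfrac i2\Delta a-ifa. \tag{3.6}$$
If $\phi$ is a phase, then $v=e^{i\phi}a$ solves (2.1) exactly when $a$ solves (3.6) with
$$A=\nabla\phi,\qquad f=\mathcal H\phi+t^{\gamma-2}K|a|^2. \tag{3.7}$$

**Lemma 2 (stability).** *Suppose $A^\ell\to A$ in $\mathcal Z(I)$ and $f^\ell\to f$ in $L^1M$. Then $S$ and $\mathcal T$ converge strongly on $B^r_q$ for $|r|<n/2$, and $\mathcal R$ converges strongly on $M$. The convergence is uniform in $t,t'$.*

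*Proof.* By uniform boundedness we may take data whose Fourier support is compact and avoids $0$.

For $S$ and $\mathcal T$, the solutions are then bounded in every $B^r_1$ with $|r|<n/2$, in particular for $r=\pm1/2$. Their difference has a source made of $(A^\ell-A)\cdot\nabla z$, $\nabla\cdot((A^\ell-A)z)$ and $(f^\ell-f)z$. By (2.5) this source tends to $0$ in $L^1B_1^{-1/2}$. Apply Lemma 1 and interpolate.

For $\mathcal R$, the source $(A^\ell-A)\cdot\nabla z$ tends to $0$ in $L^1M$ by (3.4). ∎

**Lemma 3 (dispersion).** *For a solution of (3.6) put*
$$N_k(a)=\|P_ka\|_{L^\infty L^2}+2^{-k(n-1)/2}\|P_ka\|_{L^4L^\infty}.$$
*Then $\|w_k2^{kr}N_k(a)\|_{\ell^2}\lesssim\|a(t_0)\|_{B_2^r}$ for $|r|<n/2$.*

*Proof.* Put $z=P_ka$, $A'=A_{<k}$, $R=R_k$ and $E=\|z\|_{L^\infty L^2}+\|R\|_{L^1L^2}$. Both $z$ and $R$ have frequencies $\lesssim2^k$. The functions $\varrho=|z|^2$ and $J=\operatorname{Im}(\bar z\nabla z)$ satisfy
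$$\partial_t\varrho+\nabla\cdot(A'\varrho)+\nabla\cdot J=(\nabla\cdot A')\varrho+2\operatorname{Re}(\bar zR),$$
$$\partial_tJ_j+\nabla\cdot(A'J_j)+\partial_l\operatorname{Re}(\partial_j\bar z\,\partial_lz)-\tfrac14\partial_j\Delta\varrho=(\nabla\cdot A')J_j-\partial_jA'\cdot J+\operatorname{Im}(\bar R\partial_jz+\bar z\partial_jR).$$
In $L^1_{t,x}$ the right sides are $O(E^2)$ and $O(2^kE^2)$ respectively.

Let
$$\mathcal I(t)=\iint\frac{x-y}{|x-y|}\cdot J(x)\varrho(y)\,dx\,dy,$$
so that $|\mathcal I|\lesssim2^kE^4$. Let $H_{jl}$ be the Hessian of $|\cdot|$ at $x-y$. It is positive semidefinite and $O(|x-y|^{-1})$.

The drift contributes to $\mathcal I'$ the term
$$\iint H_{jl}\,(A'_l(x)-A'_l(y))J_j(x)\varrho(y)=O(\|\nabla A'\|_\infty2^kE^4).$$
This term and the right sides above contribute $O(2^kE^4)$ after integration in time.

Put $F=z(y)\nabla z(x)-z(x)\nabla z(y)$. After symmetrization in $x$ and $y$, the rest of $\mathcal I'$ is
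$$\iint H_{jl}\Big[\operatorname{Re}(\partial_j\bar z\partial_lz)(x)\varrho(y)-J_j(x)J_l(y)+\tfrac14\partial_j\varrho(x)\partial_l\varrho(y)\Big]=\tfrac12\iint H_{jl}\big[F_j\bar F_l+\partial_j\varrho(x)\partial_l\varrho(y)\big].$$
The $F$ term is nonnegative. Since $\Delta|x|=(n-1)|x|^{-1}$, the other term equals $c_n\int|\xi|^{3-n}|\hat\varrho|^2d\xi$ with $c_n>0$. Hence
$$\int_I\int|\xi|^{3-n}|\hat\varrho|^2\,d\xi\,dt\lesssim2^kE^4 .$$

Now $\hat\varrho$ is supported in $|\xi|\lesssim2^k$ and $n\ge2$. Cauchy–Schwarz gives $\|\varrho\|_\infty^2\lesssim2^{k(2n-3)}\int|\xi|^{3-n}|\hat\varrho|^2$. Thus $\|z\|_{L^4L^\infty}\lesssim2^{k(n-1)/2}E$, and (3.3) finishes the proof. ∎

## 4. Estimates on densities

Since $2s>1-\gamma$, we can fix $\theta$ with
$$1-\gamma<\theta<\min(1,2s).$$
Next fix $0<\varepsilon\ll\delta\ll1$, depending only on the parameters. Put $\omega_k=\min(1,T4^k)^\varepsilon$ and
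$$\|a\|_T=\big\|\omega_kw_k2^{ks}\|P_ka\|_2\big\|_{\ell^2},\qquad [m]_T=\sum_k\omega_kw_k2^{kd}\|P_km\|_2 .$$
These norms are continuous and nondecreasing in $T$. They tend to $0$ as $T\to0$, uniformly on compact subsets of $B_2^s$ and $B_1^d$ respectively. This is how large data become small.

Note that $\omega_k\le4^{\varepsilon|j-k|}\omega_j$. Split a function at $T4^k=1$, and use the index $r=s$ on the high part and $r=s+2\varepsilon$ on the low part. Then (2.5) and Lemma 3 give, uniformly in $T>0$,
$$\|ga\|_T\lesssim\|g\|_M\|a\|_T,\qquad \sup_t\|a(t)\|_T\le\big\|\omega_kw_k2^{ks}N_k(a)\big\|_{\ell^2}\lesssim\|a(t_0)\|_T, \tag{4.1}$$
the second for solutions of (3.6). We also use
$$2^{kn/2}\|P_kKg\|_2\lesssim4^{-k(1-\gamma)}2^{kd}\|P_kg\|_2. \tag{4.2}$$

**Lemma 4.** *Let $\lambda\in\{\theta,\frac{1+\theta}2,1\}$, or let $\lambda=\frac12$ if $\gamma>\frac12$. Let $I\subset[0,T]$.*

(a) *If $w_k2^{kd}\|P_kg(t)\|_2\le(t4^k)^\lambda c_k$ on $I$, then $\int_It^{\gamma-2}\|K_tg\|_M\,dt\lesssim\sum_k\omega_k^2c_k$.*

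(b) *If $E(t):B_1^r\to B_1^{r-2\lambda}$ is linear with norm at most $Nt^\lambda$ for $|r-d|\le\delta$, then $\int_It^{\gamma-2}\|K_tE(t)m\|_M\,dt\lesssim N[m]_T$.*

*Proof.* In all cases $\lambda>1-\gamma$. Part (a) follows from (4.2) and
$$\int_0^{T4^k}y^{\gamma-2+\lambda}e^{-cy}\,dy\lesssim\omega_k^2 .$$
For (b), apply the hypothesis to $P_jm$ with $r=d\pm\delta$. Then (a) applies with $c_k=CN\sum_j2^{-\delta|j-k|}w_j2^{jd}\|P_jm\|_2$. ∎

The next lemma is the main estimate.

**Lemma 5.** *Let $a,b$ solve (3.6) on $I\subset[0,T]$, with values $a_0,b_0\in B_2^s$ at $t_0\in I$. Put $D(t)=(a\bar b)(t)-\mathcal T_A(t,t_0)(a_0\bar b_0)$. Then*
$$\int_It^{\gamma-2}\|(K-K_t)(a\bar b)\|_M\,dt\lesssim\|a_0\|_T\|b_0\|_T, \tag{4.3}$$
$$\int_{I\cap\{t>t_0\}}t^{\gamma-2}\|K_tD\|_M\,dt\lesssim\|a_0\|_T\|b_0\|_T. \tag{4.4}$$

*Proof of (4.3).* Let $g=P_k(P_ia\,\overline{P_jb})$ for an interacting triple. By symmetry assume $i\le j$. Then
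$$\|g\|_{L^\infty L^2}\lesssim2^{\frac n2\min(i,k)}N_i(a)N_j(b),\qquad \|g\|_{L^4L^2}\lesssim2^{i(n-1)/2}N_i(a)N_j(b).$$
By Hölder's inequality, for $4\le p<\infty$,
$$4^{k/p}\|g\|_{L^pL^2}\lesssim2^{2n|i-k|/p}\,2^{\frac n2\min(i,k)}N_i(a)N_j(b).$$

Either $j=k+O(1)$, or $j=i+O(1)\geq k$. In both cases $|j-k|\le|i-k|+O(1)$, and
$$2^{kd}2^{\frac n2\min(i,k)}2^{-(i+j)s}\lesssim2^{-c|i-k|},\qquad c=\min(2s,n/2-s)>0 .$$
Fix $p$ large, with $p\ge2/\gamma$. Put $\alpha_i=w_i2^{is}N_i(a)$ and $\beta_j=w_j2^{js}N_j(b)$. We obtain
$$w_k2^{kd}4^{k/p}\|P_k(a\bar b)\|_{L^pL^2}\lesssim c_k:=\sum_{i,j}2^{-\delta(|i-k|+|j-k|)}\alpha_i\beta_j. \tag{4.5}$$

On the $k$th block the symbol of $1-e^{t\Delta}$ is $O(\min(1,t4^k))$. Moreover
$$\|t^{\gamma-2}\min(1,t4^k)\|_{L^{p'}(0,T)}\lesssim4^{k(1-\gamma+1/p)}\min(1,T4^k)^{\gamma-1/p}.$$
This holds also for $\gamma=1$, because $p<\infty$. By (4.2), the left side of (4.3) is therefore
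$$\lesssim\sum_k\omega_k^2c_k\lesssim\|\omega_i\alpha_i\|_{\ell^2}\|\omega_j\beta_j\|_{\ell^2}.$$
Now use (4.1).

*Proof of (4.4).* Let $D^{ij}$ be the function $D$ for the data $P_ia_0$ and $P_jb_0$, so that $D=\sum D^{ij}$. The solutions $a,b$ with these data lie in $C(I;B_2^r)$ for all $|r|<n/2$. Since $f$ is real,
$$\partial_t(a\bar b)+\nabla\cdot(Aa\bar b)=\tfrac i2\nabla\cdot(\bar b\nabla a-a\nabla\bar b).$$
This is immediate for smooth coefficients, and follows in general from Lemma 2 and (2.4). So $D^{ij}$ solves (3.2) with this source and zero data at $t_0$.

Put
$$X(r_1,r_2)=2^{-k(r_1+r_2-n/2)}\,w_i2^{ir_1}\|P_ia_0\|_2\;w_j2^{jr_2}\|P_jb_0\|_2 .$$
Estimating the two terms of $D^{ij}$ separately, by (2.4) and Lemma 1, gives
$$w_k\|P_kD^{ij}\|_2\lesssim X(r_1,r_2)\qquad(0<r_1,r_2<n/2).$$
If $r_1,r_2>1/2$, then (2.4) bounds the source in $B_1^{r_1+r_2-2-n/2}$. This index exceeds $-n/2-1$, so Lemma 1 gives, for $t>t_0$,
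$$w_k\|P_kD^{ij}\|_2\lesssim t4^kX(r_1,r_2)\qquad(1/2<r_1,r_2<n/2).$$

Geometric means of these bounds give $(t4^k)^\theta X(r_1,r_2)$ for $\theta/2<r_1,r_2<n/2$. Since $\theta/2<s<n/2$, we may choose $r_1,r_2\in\{s\pm\delta\}$. Thus Lemma 4(a) applies with $\lambda=\theta$ and with $c_k$ as in (4.5), where now $\alpha_i=w_i2^{is}\|P_ia_0\|_2$ and $\beta_j=w_j2^{js}\|P_jb_0\|_2$. ∎

Now let $A_1,A_2\in\mathcal Z([0,T])$ and $m_0=|v_0|^2$. For a vector field $Z\in L^1M$ define
$$E_Z(t)m=-\int_0^t\mathcal T_{A_1}(t,t')\,\nabla\cdot\big(Z(t')\mathcal T_{A_2}(t',0)m\big)\,dt',\qquad G[Z]=t^{\gamma-2}K_tE_Z(t)m_0 .$$
Here $\mathcal T_{A_1}$ is extended by density to $B_1^r$, $-n/2-1<r<n/2$. Duhamel's formula gives
$$G[A_1-A_2]=t^{\gamma-2}K_t\big(\mathcal T_{A_1}(t,0)-\mathcal T_{A_2}(t,0)\big)m_0. \tag{4.6}$$

**Lemma 6.** *Let $\beta=\theta$, or let $\beta=0$ if $\gamma>1/2$. Then*
$$\int_0^Tt^{\gamma-1}\|\nabla^2K_t\mathcal T_{A_1}(t,0)m_0\|_M\,dt\lesssim[m_0]_T, \tag{4.7}$$
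$$\int_0^Tt\|\nabla G[Z]\|_M\,dt\lesssim[m_0]_T\|Z\|_{L^1M}, \tag{4.8}$$
$$\int_0^T\|G[Z]\|_M\,dt\lesssim[m_0]_T\,\sup_{t\le T}\,t^{-\frac{1+\beta}2}\int_0^t\|Z\|_{B_1^{n/2-\beta}}\,dt'. \tag{4.9}$$

*Proof.* For (4.7) and (4.8), apply Lemma 4(b) with $\lambda=1$ to $t\nabla^2\mathcal T_{A_1}(t,0)$ and to $t\nabla E_Z(t)$.

For (4.9), let $|r-d|\le\delta$. Since $\beta<2s$, we have $r-\beta>-n/2$. By (2.4) or (2.5), multiplication by $Z$ maps $B_1^r$ to $B_1^{r-\beta}$ with norm $\lesssim\|Z\|_{B_1^{n/2-\beta}}$. Also $\mathcal T_{A_1}$ is bounded on $B_1^{r-\beta-1}$. Apply Lemma 4(b) to $E_Z$ with $\lambda=(1+\beta)/2$. ∎

## 5. Construction and comparison of phases

We use freely that $\|\nabla g\|_M\lesssim\|g\|_M+\|\nabla^2g\|_M$. For two phases, the difference $\psi=\phi_1-\phi_2$ satisfies
$$\partial_t\psi+\bar A\cdot\nabla\psi=\mathcal H\phi_1-\mathcal H\phi_2,\qquad \bar A=\tfrac12\nabla(\phi_1+\phi_2). \tag{5.1}$$

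**Lemma 7.** *Let $\phi_T$ and $V$ be real, with $\phi_T\in M$, $\int_0^Tt\|V\|_M\,dt<\infty$ and*
$$T\|\nabla^2\phi_T\|_M+\int_0^Tt\|\nabla^2V\|_M\,dt\le\eta_0 .$$
*Then there is a unique phase with $\nabla\phi\in\mathcal Z([0,T])$, $\mathcal H\phi=-V$ and $\phi(T)=\phi_T$. For two potentials and the same $\phi_T$,*
$$\|(\phi_1-\phi_2)(t)\|_M\lesssim\int_t^T\|V_1-V_2\|_M\,dt',\qquad \|\nabla(\phi_1-\phi_2)\|_{L^1M}\lesssim\int_0^Tt\|\nabla(V_1-V_2)\|_M\,dt. \tag{5.2}$$

*Proof.* For $A\in\mathcal Z$, solve $\partial_t\tilde A+A\cdot\nabla\tilde A=-\nabla V$ with $\tilde A(T)=\nabla\phi_T$. By (3.5), $\tilde A\in L^1M$ and
$$\|\nabla\tilde A\|_{L^1M}+\sup_tt\|\nabla\tilde A\|_M\lesssim\eta_0 .$$
The difference $\tilde A_1-\tilde A_2$ has source $-(A_1-A_2)\cdot\nabla\tilde A_2$. So (3.5) gives
$$\|\tilde A_1-\tilde A_2\|_{L^1M}\lesssim\eta_0\|A_1-A_2\|_{L^1M}.$$
Hence $A\mapsto\tilde A$ has a fixed point $A\in\mathcal Z$.

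Solve $\partial_t\phi+A\cdot\nabla\phi=\frac12|A|^2-V$ with $\phi(T)=\phi_T$. Then $\nabla\phi-A$ solves (3.1) with $g=(\nabla A)^{\mathsf T}$, zero source and zero data. So $\nabla\phi=A$ and $\mathcal H\phi=-V$. Uniqueness and (5.2) follow from (5.1), (3.4) and (3.5). ∎

**Proposition 8 (the canonical phase).** *For $v_0\in H^\rho$ define $T_*\in(0,1]$ by $T_*+[m_0]_{T_*}=\eta_1$. The system*
$$\partial_t\phi+\tfrac12|\nabla\phi|^2+t^{\gamma-2}K_tm=0,\quad \phi(T_*)=0;\qquad \partial_tm+\nabla\cdot(m\nabla\phi)=0,\quad m(0)=m_0$$
*is solved by a unique phase $\phi=\phi[v_0]$ with $\nabla\phi\in\mathcal Z([0,T_*])$. Extend it by $0$ for $t>T_*$. If $v_0^\ell\to v_0$ in $H^\rho$, then $\nabla\phi^\ell\to\nabla\phi$ in $L^1(0,1;M)$. Moreover $\phi^\ell(t)\to\phi(t)$ and $Km^\ell(t)\to Km(t)$ in $M$ for each $t>0$.*

*Proof.* For $A\in\mathcal Z([0,1])$ put
$$V_A=1_{t<T_*}t^{\gamma-2}K_t\mathcal T_A(t,0)m_0 .$$
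Then $\|V_A\|_M\lesssim t^{\gamma-2}\|m_0\|_{B_1^{\mu-n/2}}$, and $\int t\|\nabla^2V_A\|_M\,dt\lesssim\eta_1$ by (4.7).

Let $\Phi(A)$ be the gradient of the phase given by Lemma 7 with potential $V_A$ and $\phi(1)=0$. That phase vanishes on $[T_*,1]$. By (5.2), (4.6) and (4.8), $\Phi$ has Lipschitz constant $C\eta_1\le1/2$ on $\mathcal Z$. Its fixed point $A$ gives the solution.

If $v_0^\ell\to v_0$, then $m_0^\ell\to m_0$ in $B_1^d\cap B_1^{\mu-n/2}$, and $T_*^\ell\to T_*$. The two bounds on $V_A$ are bounds for a linear map of $m_0$, so
$$\|A^\ell-A\|_{L^1M}\le2\|\Phi^\ell(A)-\Phi(A)\|_{L^1M}\lesssim\int_0^1t\|\nabla(V_A^\ell-V_A)\|_M\,dt\to0 .$$
Lemma 2 and (5.2) give the remaining convergences. ∎

**Proposition 9.** *Let $\phi_1,\phi_2$ be admissible for $v_0$, with errors $e_1,e_2$ as in (2.7). Let $T$ be so small that $\nabla\phi_1,\nabla\phi_2\in\mathcal Z([0,T])$ and $[m_0]_T\le\eta_1$. Then $\psi=\phi_1-\phi_2\in C([0,T];M)$, and for $T'\le T$*
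$$\|\mathcal H\phi_1-\mathcal H\phi_2\|_{L^1(0,T';M)}\le\|e_1-e_2\|_{L^1(0,T';M)}+CL\,[m_0]_{T'}, \tag{5.3}$$
*where $L=1+\|\psi(T)\|_M+\|e_1-e_2\|_{L^1(0,T;M)}$.*

*Proof.* Take $A_j=\nabla\phi_j$ in the definition of $G$. By (4.6), the right side of (5.1) equals $e_1-e_2-G[\nabla\psi]$.

Let $Qh$ be the solution of $\partial_tz+\bar A\cdot\nabla z=h$ with $z(T)=0$. Put $(\Pi\chi)(t)=\nabla e^{t\Delta}\chi(t)$. Inspection of the symbols gives, for $\beta\in\{0,\theta\}$,
$$\|\Pi\chi\|_{B_1^{n/2-\beta}}\lesssim t^{\frac{\beta-1}2}\|\chi\|_M,\qquad \|\nabla\psi-\Pi\psi\|_{B_1^{n/2-\theta}}\lesssim t^{\frac{1+\theta}2}\|\nabla^2\psi\|_M .$$
Hence (4.9) gives
$$\|G[\Pi\chi]\|_{L^1(0,T';M)}\lesssim[m_0]_{T'}\|\chi\|_{L^\infty M},\qquad \|G[\nabla\psi-\Pi\psi]\|_{L^1(0,T';M)}\lesssim[m_0]_{T'}. \tag{5.4}$$

By (4.6) and (5.4), $G[\Pi\psi]\in L^1_{\rm loc}((0,T];M)$. So (5.1) can be written as $\psi=\psi_*+\mathcal L\psi$, where
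$$\mathcal L\chi=-QG[\Pi\chi],\qquad \psi_*=\mathcal R_{\bar A}(t,T)\psi(T)+Q\big(e_1-e_2-G[\nabla\psi-\Pi\psi]\big).$$
By (3.4) and (5.4), $\psi_*$ lies in $C([0,T];M)$ with norm $\lesssim L$, and $\mathcal L$ has norm $C\eta_1\le1/2$ on that space. So there is $\chi\in C([0,T];M)$ with $\chi=\psi_*+\mathcal L\chi$ and $\|\chi\|_{L^\infty M}\lesssim L$.

It remains to show that $\psi=\chi$. The function $\zeta=\psi-\chi$ satisfies $\zeta=\mathcal L\zeta$. Also $\Pi\zeta\in L^1M$, because $\nabla\psi\in L^1M$ and $\|\Pi\chi\|_M\lesssim Lt^{-1/2}$. By (3.5) and (4.8),
$$\|\Pi\zeta\|_{L^1M}\le\|\nabla\mathcal L\zeta\|_{L^1M}\le C\eta_1\|\Pi\zeta\|_{L^1M}.$$
Hence $\Pi\zeta=0$, and so $\zeta=\mathcal L\zeta=0$. Now (5.4) gives (5.3). ∎

Propositions 8 and 9 prove Theorem B(a).

## 6. Proof of Theorem B(b)–(d)

### Existence

Let $\phi$ be admissible for $v_0$ and put $A=\nabla\phi$. Choose $T$ with
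$$A\in\mathcal Z([0,T]),\qquad \|e\|_{L^1(0,T;M)}\le\tfrac12,\qquad \|v_0\|_T\le\eta_2 .$$
We solve for the potential $f$ in (3.7). For real $f$ in the unit ball of $L^1(0,T;M)$ put
$$a_f(t)=S_{A,f}(t,0)v_0,\qquad \mathcal F(f)=\mathcal H\phi+t^{\gamma-2}K|a_f|^2 .$$

For $t>t_0$ define
$$\mathcal B_{f,t_0}(a_0,b_0)(t)=t^{\gamma-2}\Big[K\big(S_{A,f}(t,t_0)a_0\,\overline{S_{A,f}(t,t_0)b_0}\big)-K_t\mathcal T_A(t,t_0)(a_0\bar b_0)\Big].$$
Lemma 5 gives
$$\|\mathcal B_{f,t_0}(a_0,b_0)\|_{L^1(t_0,T;M)}\lesssim\|a_0\|_T\|b_0\|_T. \tag{6.1}$$
Since $\mathcal F(f)=e+\mathcal B_{f,0}(v_0,v_0)$, the map $\mathcal F$ preserves the ball.

To compare $f_1$ and $f_2$, fix $t$ and put $y(t')=S_{A,f_1}(t,t')a_{f_2}(t')$. Then $y(0)=a_{f_1}(t)$ and $y(t)=a_{f_2}(t)$. By Duhamel's formula,
$$y'(t')=S_{A,f_1}(t,t')h(t'),\qquad h=i(f_1-f_2)a_{f_2}.$$
Integrate $(|y|^2)'=2\operatorname{Re}(y'\bar y)$. The product $h\,\overline{a_{f_2}}$ is purely imaginary, so the term subtracted in $\mathcal B$ has zero real part. Therefore
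$$(\mathcal F(f_2)-\mathcal F(f_1))(t)=2\operatorname{Re}\int_0^t\mathcal B_{f_1,t'}\big(h(t'),a_{f_2}(t')\big)(t)\,dt' .$$
By Fubini's theorem, (6.1) and (4.1),
$$\|\mathcal F(f_2)-\mathcal F(f_1)\|_{L^1M}\le C\eta_2^2\|f_1-f_2\|_{L^1M}\le\tfrac12\|f_1-f_2\|_{L^1M}.$$
If $f$ is the fixed point, then $v=e^{i\phi}a_f$ solves (2.1) and satisfies (2.2).

### The phase generated by a solution

**Lemma 10.** *Let $T\le1$, and let $\phi_T\in M$ be real with $T\|\nabla^2\phi_T\|_M\le\eta_3$. Let $v$ be the maximal backward solution of (2.1) from $v(T)\in H^\rho$, and put $a_T=e^{-i\phi_T}v(T)$.*

(i) *If $\|a_T\|_T<\eta_4$, then $v$ exists on $(0,T]$ and $\mathcal N(v;(0,T))\le\eta_3$.*

(ii) *Suppose $v$ exists on $(0,T]$ and $\mathcal N(v;(0,T))\le\eta_3$. Then Lemma 7 gives a phase $\tilde\phi$ with $\mathcal H\tilde\phi=-W_{\rm lo}$ and $\tilde\phi(T)=\phi_T$. The function $\tilde a=e^{-i\tilde\phi}v$ lies in $C([0,T];H^\rho)$, with norm $\lesssim\|a_T\|_{H^\rho}$. The phase $\tilde\phi$ is admissible for $\tilde a(0)$, and its error $\tilde e$ satisfies*
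$$\mathcal N(v;(0,T'))+\|\tilde e\|_{L^1(0,T';M)}\lesssim\|a_T\|_{T'}^2\qquad(T'\le T). \tag{6.2}$$

*Proof.* Since $ye^{-y}\le1-e^{-y}$, we have
$$t\|\nabla^2e^{t\Delta}g\|_M\lesssim\|(1-e^{t\Delta})g\|_M. \tag{6.3}$$

(i) Suppose $v$ exists on $[t_2,T]$ and $\mathcal N(v;(t_2,T))\le\eta_3$. By (6.3), Lemma 7 applies with $V=1_{t>t_2}W_{\rm lo}$; call the resulting phase $\tilde\phi$. On $[t_2,T]$ the function $\tilde a=e^{-i\tilde\phi}v$ solves (3.6) with $f=W_{\rm hi}$. So (4.3) gives
$$\mathcal N(v;(t_2,T))\le C\eta_4^2\le\eta_3/2 .$$
By continuity in $t_2$, this bound holds on the whole interval of existence.

On that interval, Lemma 1 and (2.6) give $\|W(t)\|_M\lesssim t^{\gamma-2}\|a_T\|^2_{H^\rho}$. Gronwall's inequality for (2.1) then excludes blow-up at a positive time.

(ii) Bernstein's inequality at frequencies below $1$ gives
$$\|W_{\rm lo}\|_M\lesssim t^{\gamma-2}\|v\|_2^2+\|\nabla^2W_{\rm lo}\|_M .$$
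Together with (6.3), this shows that Lemma 7 applies to $V=W_{\rm lo}$. Then $\tilde a(t)=S_{\nabla\tilde\phi,W_{\rm hi}}(t,T)a_T$, which is continuous up to $t=0$. Moreover
$$\tilde e=-t^{\gamma-2}K_t\big(|\tilde a(t)|^2-\mathcal T_{\nabla\tilde\phi}(t,0)|\tilde a(0)|^2\big).$$
Lemma 5 on $[0,T']$ and (4.1) give (6.2). ∎

### Uniqueness

Suppose $v$ satisfies (2.2) with an admissible phase $\phi$. Then $\|e^{-i\phi(T)}v(T)\|_T\to0$ as $T\to0$. Since $\nabla^2\phi\in L^1M$, we also have $\liminf_{T\to0}T\|\nabla^2\phi(T)\|_M=0$. So Lemma 10(i) and (ii) apply, with $\phi_T=\phi(T)$, for arbitrarily small $T$. In particular $\mathcal N(v;(0,T))<\infty$.

Both $|\tilde a(0)|$ and $|v_0|$ equal the $L^2$ limit of $|v(t)|$. Hence $\tilde\phi$ is admissible for $v_0$. By Proposition 9,
$$f:=\mathcal H\phi+W=(\mathcal H\phi-\mathcal H\tilde\phi)+W_{\rm hi}\in L^1M .$$
On a small enough interval, $f$ lies in the unit ball and $e^{-i\phi}v=a_f$. So $f$ is the unique fixed point of $\mathcal F$ there. Local well-posedness extends uniqueness to later times. This proves (b).

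### Characterization

We have just shown that (2.2) implies $\mathcal N<\infty$. Conversely, if $\mathcal N<\infty$, apply Lemma 10(ii) with $\phi_T=0$ and $T$ small. Let $\phi=\phi[\tilde a(0)]$ and $\psi=\tilde\phi-\phi$. By Proposition 9,
$$e^{-i\phi}v=e^{i\psi}\tilde a\to v_0:=e^{i\psi(0)}\tilde a(0)\quad\text{in }H^\rho, \tag{6.4}$$
and $\phi[v_0]=\phi$.

The solution $v$ determines $|v_0|$, hence $\phi[v_0]$, hence $v_0$. This proves (c), and also injectivity in (d).

### Continuity

We use the following consequence of dominated convergence.

> (∗) Suppose $h^\ell(t)\to h(t)$ in $M$ for each $t$, $\|h^\ell(t)\|_M\le Ct^{\gamma-2}$, and $\sup_\ell\|h^\ell\|_{L^1(0,T';M)}\to0$ as $T'\to0$. Then $h^\ell\to h$ in $L^1(0,T;M)$.

Let $v_0^\ell\to v_0$ in $H^\rho$. For large $\ell$, a single $T<\min(T_*,t_1)$ works in the existence proof, and $e^\ell=0$ on $(0,T)$. Let $f^\ell$ and $f$ be the fixed points of $\mathcal F^\ell$ and $\mathcal F$.

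By Proposition 8, Lemma 2 and (2.6), the functions $\mathcal F^\ell(f)$ satisfy the first two conditions of (∗). By (6.1) their norm on $(0,T')$ is $\lesssim\|v_0^\ell\|_{T'}^2$, which gives the third. Hence
$$\|f^\ell-f\|_{L^1M}\le2\|\mathcal F^\ell(f)-\mathcal F(f)\|_{L^1M}\to0 .$$
Lemma 2 and Proposition 8 now give $v^\ell(T)\to v(T)$. If $v$ extends to $t_1$, local well-posedness shows that $v^\ell$ does too for large $\ell$, and that $v^\ell(t_1)\to v(t_1)$.

### Openness of the range and continuity of the inverse

Let $v$ satisfy (2.2) with $\phi=\phi[v_0]$, and let $v^\ell$ be solutions with $v^\ell(t_1)\to v(t_1)$ in $H^\rho$. As in the uniqueness proof, choose $T<\min(T_*,t_1)$ so that Lemma 10(i) applies to $v$ with $\phi_T=\phi(T)$.

Since $v^\ell(T)\to v(T)$, the lemma applies to $v^\ell$ for large $\ell$, with the same $\phi_T$. By (c), $v^\ell(t_1)$ lies in the range. So the range is open.

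By local well-posedness, $W^\ell(t)\to W(t)$ in $M$ for each $t\in(0,T]$. By Lemma 10(ii), $\|W^\ell(t)\|_M\le Ct^{\gamma-2}$. So (6.2) and (∗) give $W^\ell_{\rm hi}\to W_{\rm hi}$ in $L^1M$.

By (6.3) and (5.2), it follows that $\nabla\tilde\phi^\ell\to\nabla\tilde\phi$ in $L^1M$. Lemma 2 then gives $\tilde a^\ell(0)\to\tilde a(0)$ in $H^\rho$. Thus the canonical phases $\phi^\ell=\phi[\tilde a^\ell(0)]$ converge as in Proposition 8.

Finally, $\psi^\ell=\tilde\phi^\ell-\phi^\ell$ solves (5.1). Its drift converges in $\mathcal Z$, and its value at $T$ converges in $M$. Its source $-W_{\rm lo}^\ell+t^{\gamma-2}K_tm^\ell$ converges in $L^1M$ by (∗), where the third condition comes from (5.3) and (6.2). Lemma 2 and Duhamel's formula give $\psi^\ell(0)\to\psi(0)$ in $M$. As in (6.4), $v_0^\ell=e^{i\psi^\ell(0)}\tilde a^\ell(0)$, so $v_0^\ell\to v_0$. This proves (d). ∎

## 7. Proof of Theorem A

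Let $\mu=\gamma$. The assumptions of Section 2 then hold for all $n\ge2$, with $s=1-\gamma/2$.

It remains to apply the standard mass-subcritical Cauchy theory. Take the Strichartz pair $q=8/\gamma$, $1/r=1/2-\gamma/(4n)$. The Hardy–Littlewood–Sobolev inequality and the fractional Leibniz rule give, for $\rho'\ge0$,
$$\big\|\langle\nabla\rangle^{\rho'}\big[t^{\gamma-2}K(v_1\bar v_2)v_3\big]\big\|_{L^{q'}(I;L^{r'})}\lesssim\Big(\int_I\frac{dt}{t^2}\Big)^{1-\gamma/2}\sum_j\|\langle\nabla\rangle^{\rho'}v_j\|_{L^qL^r}\prod_{i\ne j}\|v_i\|_{L^qL^r}.$$
Use this with $\rho'=0$ and $\rho'=\rho$, together with conservation of mass. The interval $[T,\infty]$ splits into finitely many pieces, depending only on $T$ and the mass. On each piece the Strichartz contraction for $U(-t)v(t)$ closes from either endpoint, with persistence and continuous dependence in $H^\rho$.

So solutions are global, and
$$v(1)\mapsto\lim_{t\to\infty}U(-t)v(t)=\overline{\hat u(0)}$$
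is a homeomorphism of $H^\rho$. Theorem B(b) and (d) now give part 1 and the homeomorphism in part 2. Clearly $\Omega_+(0)=0$.

If $\rho<n/2$ we have taken $\sigma=0$. The condition in Theorem B(c) is then independent of $\rho\in[s,n/2)$. It is also invariant under the scaling
$$u\mapsto\lambda^{(n+2-\gamma)/2}u(\lambda^2\tau,\lambda x).$$
This scaling preserves $\||x|^su(0)\|_2$ and multiplies $\|u(0)\|_2$ by $\lambda^s$. So data with small $\||x|^su_0\|_2$ can be rescaled into a small ball of $\Sigma^s$. This completes part 2.

For part 3, let $\kappa<0$. By [MV] there is a positive, exponentially decaying solution $Q$ of
$$-\tfrac12\Delta Q+Q=|\kappa|(|x|^{-\gamma}*Q^2)Q .$$
The standing waves $e^{i\lambda^2\tau}\lambda^{(n+2-\gamma)/2}Q(\lambda x)$ have initial $\Sigma^\rho$ norm $O(\lambda^{s-\rho})$, which tends to $0$ as $\lambda\to0$. For these solutions $|v(t)|^2$ concentrates to a Dirac mass as $t\to0$. So (2.2) is impossible, even in $L^2$. (For the Coulomb case this argument is recorded in [PX].) ∎

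## 8. Proof of Proposition C

(i) Estimate (4.7) with $A_1=0$ gives $\nabla^2\phi\in L^1M$. Minkowski's inequality and Lemma 4(b), with $E(t)=t^{1/2}\nabla$, give
$$\|\nabla\phi\|_{L^2M}\le\int_0^1t^{\gamma-3/2}\|\nabla K_tm_0\|_M\,dt<\infty .$$
On a short interval, take $A_1=\nabla\phi$ and $A_2=0$ in (4.6). Then $e=\frac12|\nabla\phi|^2+G[\nabla\phi]$. This lies in $L^1M$ by (2.5) and by (4.9) with $\beta=0$.

(ii) The recursion is [GV1, (5.6)–(5.7)] in the variable $t=1/\tau$. Put $Y=B_1^{\mu-n/2}$. Apply (2.5) with $\sigma+j-1$ in place of $\sigma$, for $r=\mu-n/2$ and for $r=\mu+1-n/2\le n/2$. This gives, for $j\ge1$,
$$\|\langle\nabla\rangle^j(gm)\|_Y\lesssim\|\langle\nabla\rangle^{j-1}g\|_M\|\langle\nabla\rangle^jm\|_Y .$$

Choose $\gamma'\le\gamma$ with $\frac1{p+2}<\gamma'<\frac1{p+1}$. Induction on $l\le p$ gives
$$\|\langle\nabla\rangle^{p+2-l}m_l\|_Y=O(t^{l\gamma'}),\qquad \|\langle\nabla\rangle^{p+2-l}\varphi_l\|_M=O(t^{(l+1)\gamma'-1}).$$
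So $\phi=\sum_{l\le p}\varphi_l$ is a phase.

The function $\tilde m=\sum_{l\le p}m_l$ solves the continuity equation up to an error $O(t^{(p+1)\gamma'-1})$ in $Y$. By Lemma 1, $\|m-\tilde m\|_Y=O(t^{(p+1)\gamma'})$. Hence, in $M$,
$$e=\tfrac12\sum_{\substack{i,j\le p\\ i+j\ge p}}\nabla\varphi_i\cdot\nabla\varphi_j+t^{\gamma-2}K_t(m-\tilde m)+t^{\gamma-2}(K_t-K)\tilde m=O\big(t^{(p+2)\gamma'-2}+t^{\gamma-1}\big),$$
which is integrable.

In [GV1] one has $\mu\le n-2$, $k>1+\mu/2$ and $v_0\in H^{k+p+1}$. Take $\rho=k$ and $\sigma=k-r$, where $r=1+(\mu-\gamma)/2\in[s,n/2)$. Then (2.4), with $\sigma+p+1$ in place of $\sigma$, gives
$$\langle\nabla\rangle^{p+1}m_0\in Y\cap B_1^{2r-n/2}.$$
Since $2r\ge\mu+1$, it follows that $\langle\nabla\rangle^{p+2}m_0\in Y$. ∎

By [GV1, (7.16)] and the uniqueness in Theorem B(b), the solution obtained with this phase is the one constructed in [GV1].
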